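\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Smooth interpolation of changing data and the removal of outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an interpolant of $N$ data points in $C^{m-1,1}(\R^n)$, with norm within a constant factor of the least possible, can be maintained while points are inserted and deleted. An update costs $O(\log^3 N)$ operations, amortized, and the interpolant can be evaluated anywhere in $O(\log N(\log\log N)^3)$ operations. It follows that Fefferman's outlier problem can be solved in $O(N\log^3N)$ operations in place of $O(N^2\log N)$. The proof turns the induction on complexity of Carruth, Frei-Pearson, Israel and Klartag into an evaluation procedure that consults only a bounded number of convex sets.
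\end{abstract}

\section{Introduction}

Suppose that a function has been measured, possibly with errors, on a finite set $E\subset\R^n$. How small can the norm of a smooth function that fits the measurements be, and how can such a function be computed? This is the finite form of Whitney's extension problem \cite{W}. The first question is answered by the \emph{finiteness principle}: up to a constant factor, the least norm is determined by the subsets of $E$ of bounded size. This principle is due to Shvartsman for $C^{1,1}$ \cite{S}, was conjectured in general by Brudnyi and Shvartsman \cite{BS}, and was proved by Fefferman \cite{F1}. The second question was answered by Fefferman and Klartag \cite{FK1,FK2}. Algorithms have since been found for Sobolev spaces \cite{FIL}, for approximate selection \cite{FG}, and for nonnegative interpolation in $C^2(\R^2)$ \cite{JL}. See \cite{F4,FI} for surveys, and \cite{KZ} for a recent closed-form extension formula.

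We work in the space $C^{m-1,1}(\R^n)$, with the norm $\|F\|:=\max_{|\alpha|\le m}\|\partial^\alpha F\|_{L^\infty}$. The Taylor polynomial of $F$ at $x$ of degree $m-1$ is written $J_xF$. The data consist of values $f:E\to\R$ and tolerances $\tau:E\to[0,\infty)$. The case $\tau=0$ is exact interpolation. For $S\subset E$ put
\[
\|f\|_S:=\inf\{M:\ \text{some $F$ has } \|F\|\le M \text{ and } |F-f|\le M\tau \text{ on } S\}.
\]
Since $E$ is finite, using $C^m$ functions would change this quantity by at most a constant factor. If $\#E=N$, the algorithm of Fefferman and Klartag spends $CN\log N$ operations on the data. It then knows $\|f\|_E$ up to a constant factor, and can evaluate a nearly optimal $F$ at any point in $C\log N$ operations.

That work leaves open whether the data can be changed without starting over. The question arises in the removal of outliers, where one discards a few points so as to make $\|f\|_E$ small. Fefferman \cite{F3} gave a procedure that is optimal up to constant factors, both in the number of discarded points and in the resulting norm. It repeats the whole computation after each round of deletions, and so takes up to $CN^2\log N$ operations. For $m,n\ge2$ we know of no earlier update procedure faster than recomputation, and of no subquadratic algorithm for outliers.

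In this article we solve both problems in every dimension and for every order of smoothness. An \emph{update} is the insertion of a point $z$, with its numbers $f(z)$ and $\tau(z)$, or the deletion of a point. We start from $E=\emptyset$, and $N\ge4$ denotes an upper bound for $\#E$.

\begin{theorem}\label{main}
For all $m,n\ge1$ there is a deterministic data structure that performs any $u$ updates in $Cu\log^3N$ operations, using storage $CN\log N$. After each update it determines a function $F\in C^{m-1,1}(\R^n)$ with
\begin{equation}\label{nearopt}
\|F\|\le C\|f\|_E,\qquad |F-f|\le C\|f\|_E\,\tau\ \text{ on } E.
\end{equation}
Each of the following queries takes at most $C\log N(\log\log N)^3$ operations and leaves the structure unchanged.
\begin{enumerate}[(a)]
\item Given $x\in\R^n$, return $J_xF$.
\item Return a number $M'$ and a set $S\subset E$ with $\#S\le C$ and $M'\le\|f\|_S\le\|f\|_E\le CM'$.
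\end{enumerate}
Here $C$ depends only on $m$ and $n$.
\end{theorem}

\begin{theorem}\label{outliers}
\begin{enumerate}[(a)]
\item Given data on $N$ points, one can compute in $CN\log^3N$ operations an enumeration $x_1,\dots,x_N$ of $E$ such that, for every $Z\subset E$,
\[
\|f\|_{E\setminus\{x_i\,:\,i\le C\#Z\}}\le C\|f\|_{E\setminus Z}.
\]
\item Fix $M_0>0$. In $Cu\log^3N$ operations for $u$ updates, one can maintain a set $Z_0\subset E$ with $\|f\|_{E\setminus Z_0}\le CM_0$, such that $\#Z_0\le C\#Z$ for every $Z\subset E$ with $\|f\|_{E\setminus Z}\le M_0$.
\end{enumerate}
\end{theorem}

One insertion can change the range of possible Taylor polynomials at every point of $\R^n$. We therefore store neither these ranges nor a Calder\'on--Zygmund decomposition, and compute the few pieces that a query needs when it arrives. Let $\cP$ be the space of polynomials of degree at most $m-1$. For $(P,t)\in\cP\times\R$ put
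\[
\|P,t\|_{S,x}:=\inf\{M:\ \text{some $F$ has } \|F\|\le M,\ J_xF=P,\ |F-tf|\le M\tau\text{ on }S\}.
\]
We call $S\subset E$ \emph{$A$-active at $x$} if $\#S\le A$ and $\|P,t\|_{E,x}\le A\|P,t\|_{S,x}$ for all $(P,t)$. Theorem \ref{main} will follow from the next two results.

\begin{theorem}\label{local}
Suppose that a rule assigns to each $y\in\R^n$ a set $S_y$ that is $A$-active at $y$. Then there is a function $F$ satisfying \eqref{nearopt} such that, for any $x$, the jet $J_xF$ can be computed with $C$ calls to the rule and $C$ further operations. Here $C$ depends only on $m$, $n$ and $A$.
\end{theorem}

\begin{proposition}\label{active}
There is a deterministic data structure, with the update and storage bounds of Theorem \ref{main}, that returns a $C$-active set at any given point in $C\log N(\log\log N)^3$ operations. Doing so leaves the structure unchanged.
\end{proposition}

The idea behind Theorem \ref{local} comes from the proof of the finiteness principle by Carruth, Frei-Pearson, Israel and Klartag \cite{CFIK}. At every point and scale, the jets of functions that vanish on $E$ form a convex set transverse to some dilation-and-translation-invariant subspace. As the scale decreases, this subspace has to be replaced only a bounded number of times, and they argue by induction on that number, the \emph{complexity}. For us the same fact means that an evaluation has to visit only boundedly many scales, however many scales are present in $E$. To find these scales we measure transversality by volumes. The complexity then becomes a slope of a Newton polygon, which can be read off from one active set. Stopping scales computed from convex sets of jets already occur in \cite{FK2}, and ellipsoids are used to bound complexity in \cite{CFI}.

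Proposition \ref{active} uses shifted orderings of $\R^n$, as in \cite{C1,CHJ}, and Chan's method for maintaining coresets \cite{C2}. A search tree that merged approximate convex sets would lose a constant factor at each of its $\log N$ levels. We avoid this with a bounded number of rounds of refinement, modelled on the sets $\Gamma_\ell$ of \cite{F1,FK2}.

Our computer stores real numbers exactly. As in \cite{FK2}, it performs arithmetic, comparisons, $\lfloor x\rfloor$, $\log_2x$ and $2^x$ at unit cost. We allow one more operation, customary in work with quadtrees \cite{HP}: finding the smallest dyadic interval that contains two distinct numbers in $[0,1)$. For binary numbers this means locating the first bit where they differ.

Our update bound is amortized, and we do not know whether $\log^3N$ can be lowered to $\log N$. The algorithm uses finitely many constants that depend only on $m$ and $n$. Some of them come from a compactness argument and are not explicit. The letters $C,c,C_1,\dots$ denote positive constants that depend only on $m$, $n$ and, where relevant, $A$. We write $X\asymp Y$ for $cY\le X\le CY$. Logarithms are to base $2$.

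\section{Notation, definitions, and preliminary lemmas}

On $\R^n$ we write $|x|$ for the maximum norm. Let $D=\dim\cP$. For $x\in\R^n$ and $\delta>0$ put
\[
|P|_{x,\delta}:=\Big(\sum_{|\alpha|\le m-1}\frac1{\alpha!}\,\delta^{2(|\alpha|-m)}\,\partial^\alpha P(x)^2\Big)^{1/2},
\]
and let $\cB_{x,\delta}$ be the unit ball of this norm. We set $|P|_{x,\infty}:=0$. If $0<r\le\delta$ and $|x-y|\le\delta$, then
\begin{equation}\label{balls}
(\delta/r)\cB_{x,r}\subset\cB_{x,\delta}\subset(\delta/r)^m\cB_{x,r},\qquad \cB_{x,\delta}\subset C\cB_{y,\delta}.
\end{equation}
Taylor's theorem gives
\begin{equation}\label{taylor}
|J_xF|_{x,1}\le C\|F\|,\qquad |J_xF-J_yF|_{x,\delta}\le C\|F\|\quad(\delta\ge|x-y|).
\end{equation}
Whitney's theorem \cite{W} is the converse. If $X$ is finite and polynomials $(P_z)_{z\in X}$ satisfy $|P_z|_{z,1}\le M$ and $|P_z-P_{z'}|_{z,|z-z'|}\le M$ for $z\ne z'$, then some $F$ with $\|F\|\le CM$ has $J_zF=P_z$ on $X$. Finally, $P\odot_xP':=J_x(PP')$.

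\subsection{Taylor polynomials of functions that fit the data}

We need the finiteness principle with one prescribed jet.

\begin{theorem}[Fefferman \cite{F2}]\label{fp}
There is an integer $k=k(m,n)$ such that, for all data and all $x,P,t$,
\[
\|P,t\|_{E,x}\le C\max\{\|P,t\|_{T,x}:\ T\subset E,\ \#T\le k\}.
\]
\end{theorem}

This is the main theorem of \cite{F2}, applied to the Whitney convex sets $\{0\}$ at $x$ and $\{P':|P'(z)|\le\tau(z)\}$ at $z\in E\setminus\{x\}$. For $m=1$ it is McShane's extension argument.

By the Arzel\`a--Ascoli theorem, the finite infima above are attained. For given data we write $M:=\|f\|_E$ and fix a function $F_*$ with $\|F_*\|\le M$ and $|F_*-f|\le M\tau$ on $E$. The algorithm does not use $F_*$. Define the compact symmetric convex set
\[
\sigma(x):=\{J_x\varphi:\ \|\varphi\|\le1,\ |\varphi|\le\tau\text{ on }E\}=\{P:\ \|P,0\|_{E,x}\le1\}.
\]
It has nonempty interior when $x\notin E$. By \eqref{taylor},
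\begin{equation}\label{lip}
\sigma(x)\subset\sigma(y)+C\cB_{x,\delta},\qquad\sigma(y)\subset\sigma(x)+C\cB_{x,\delta}\qquad(\delta\ge|x-y|).
\end{equation}

\begin{lemma}[Whitney convexity]\label{wc}
For all $x\in\R^n$ and $\delta>0$,
\[
(\sigma(x)\cap\cB_{x,\delta})\odot_x\cB_{x,\delta}\subset C\delta^m\sigma(x).
\]
\end{lemma}

\begin{proof}
Let $P=J_x\varphi\in\cB_{x,\delta}$, with $\varphi$ as in the definition of $\sigma(x)$, and let $P'\in\cB_{x,\delta}$. Take a standard cutoff $\theta$ at scale $\min(\delta,1)$, equal to $1$ near $x$, and put $\psi=\theta P'$. Then $J_x(\psi\varphi)=P\odot_xP'$, and $|\psi\varphi|\le C\delta^m\tau$ on $E$. It remains to see that $\|\psi\varphi\|\le C\delta^m$. If $\delta>1$, this holds because $\|\psi\|\le C\delta^m$. If $\delta\le1$, then $\partial^\alpha\psi$ and $\partial^\alpha\varphi$ are bounded by $C\delta^{m-|\alpha|}$ on the support of $\theta$ for $|\alpha|\le m$, and we apply the Leibniz rule.
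\end{proof}

\begin{lemma}\label{ell}
From a set $S$ that is $A$-active at $x$ one can compute, in $C$ operations, a possibly flat ellipsoid $\cE_x$, a polynomial $P_x^\circ$ and a number $M'$ with
\[
c\,\sigma(x)\subset\cE_x\subset C\sigma(x),\qquad P^\circ_x-J_xF_*\in CM\sigma(x),\qquad M'\le\|f\|_S\le M\le CM'.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak q(P,t)$ be the minimum of
\[
\sum_z|P_z|_{z,1}^2+\sum_{z\ne z'}|P_z-P_{z'}|^2_{z,|z-z'|}+\sum_{z\in S}\frac{(P_z(z)-tf(z))^2}{\tau(z)^2}
\]
over families indexed by $S\cup\{x\}$ with $P_x=P$. A term with $\tau(z)=0$ is read as a linear constraint. Thus $\mathfrak q$ is a quadratic form, except that it may be infinite off the hyperplane $P(x)=tf(x)$. It is computed by linear algebra in bounded dimension. By the theorems of Taylor and Whitney,
\[
\mathfrak q(P,t)^{1/2}\asymp\|P,t\|_{S,x}\asymp\|P,t\|_{E,x}.
\]
Let $\cE_x=\{P:\mathfrak q(P,0)\le1\}$, let $P_x^\circ$ minimize $\mathfrak q(\cdot,1)$, and let $M'=c\,\mathfrak q(P^\circ_x,1)^{1/2}$. The first and third assertions follow, since $\|f\|_S=\inf_P\|P,1\|_{S,x}$ and likewise for $E$. We also have $\|P^\circ_x,1\|_{E,x}\le CM$. Subtracting $F_*$ gives the second assertion.
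\end{proof}

\subsection{Selecting vectors from a changing family}

For a bounded family $\Lambda$ of vectors in $\R^d$, write $h_\Lambda(v):=\sup_{\lambda\in\Lambda}|\lambda\cdot v|$, with $h_\emptyset=0$. In this subsection constants depend on $d$. The next lemma is a form of a theorem of Chan \cite{C2}. We include a proof, following his scheme.

\begin{lemma}\label{kernel}
A family $\Lambda$ of at most $N$ vectors can be maintained under insertions and deletions, with amortized cost $C\log N$ and storage $C(1+\#\Lambda)$. At any time, $C\log N$ operations produce a subfamily $\Lambda'$ of at most $d$ vectors with $h_\Lambda\le Ch_{\Lambda'}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Given a finite family $\Sigma$, choose $b_1,b_2,\dots\in\Sigma$, each as far as possible from the span of its predecessors, until they span $\Sigma$. This \emph{greedy basis} is found in linear time. If $\sum c_ib_i\in\Sigma$, its component in the $i$-th Gram--Schmidt direction gives $|c_i|\le1+\sum_{j>i}|c_j|$. Hence $\Sigma$ lies in the parallelepiped $\Pi(\Sigma):=\{\sum c_ib_i:|c_i|\le2^d\}$. With $\gamma:=d2^d$ we get
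\begin{equation}\label{greedy}
h_\Sigma\le h_{\Pi(\Sigma)}\le\gamma h_{\{b_i\}}.
\end{equation}

\emph{Step 2.} Given $N_0\ge1$ vectors, we find in $CN_0$ operations a symmetric parallelepiped $\Pi$ with two properties. It contains at least $N_0/4$ of the vectors. For every $v$, at least $N_0/(4d)$ of them satisfy $|\lambda\cdot v|\ge\gamma^{-2}h_\Pi(v)$.

We use Matou\v{s}ek's deterministic linear-time construction of $\varepsilon$-approximations \cite{M}, with $\varepsilon=1/(4d)$. It gives a subfamily $\Sigma$ of bounded size such that, for every intersection of at most $2d$ open or closed half-spaces, the fractions of $\Sigma$ and of the whole family lying in it differ by at most $\varepsilon$. Let $a=\#\Sigma$, and repeat each member of $\Sigma$ exactly $2d$ times. Remove a greedy basis from this family, then one from what is left, and so on, $a$ times in all. The remainder $\Sigma'$ contains at least half of the family. Put $\Pi=\Pi(\Sigma')$.

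By \eqref{greedy}, $h_\Pi\le\gamma h_{\Sigma'}\le\gamma^2h_{\{b_i\}}$ for each of the $a$ removed bases. So the required inequality holds for a fraction at least $1/(2d)$ of $\Sigma$. Both properties now pass to the whole family, because $\Pi$ and an open slab are intersections of at most $2d$ half-spaces.

\emph{Step 3.} We keep a chain $\Lambda=\Lambda_1\supset\Lambda_2\supset\dots\supset\Lambda_{r+1}=\emptyset$ with $\Lambda_{i+1}=\Lambda_i\setminus\Pi_i$. When layer $i$ is built, we record $N_i=\#\Lambda_i$ and obtain $\Pi_i$ from Step 2. The empty layer has $N_{r+1}=0$. After each insertion or deletion we look for the first $i$ such that $\Lambda_i$ has changed more than $N_i/(8d)$ times since it was built. If there is one, we rebuild that layer and all later ones.

These rules give $N_{i+1}\le\frac34N_i+N_i/(8d)\le\frac78N_i$, so $r\le C\log N$. Rebuilding from layer $i$ costs $C(N_i+1)$, which is $C$ for each change of $\Lambda_i$. This gives the amortized bound. For every $v$, some vector counted in Step 2 is still present, so $h_{\Pi_i}\le\gamma^2h_\Lambda$ at all times.

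Cut $\Pi_i$ into boundedly many cells such that the difference of two points of a cell lies in $\Pi_i/(2\gamma^2)$. Store each vector of $\Lambda_i\cap\Pi_i$ in a list for its cell. Taking one vector from each nonempty list gives a family $\Sigma$ of at most $C\log N$ vectors with $h_\Lambda\le h_\Sigma+\frac12h_\Lambda$. Let $\Lambda'$ be its greedy basis.
\end{proof}

\section{Active sets}

\subsection{Orderings}

Let $k$ be as in Theorem \ref{fp}, and fix an odd integer $q>n(k+1)^2$. For $0\le j<q$, let $\cD_j$ consist of the half-open dyadic cubes of side at most $1$, translated by $(j/q,\dots,j/q)$. For $z\ne z'$, let $\rho_j(z,z')$ be the side of the smallest cube of $\cD_j$ containing both points, or $\infty$ if there is none. Then $\rho_j(z,z')\ge|z-z'|$, and $\rho_j$ satisfies the ultrametric inequality.

Order the unit cubes of $\cD_j$ lexicographically, and do the same for the children of each cube. This induces a linear order $\prec_j$ on $\R^n$. A cube of $\cD_j$ contains every point that lies between two of its points. Both $\rho_j$ and $\prec_j$ can be evaluated in $C$ operations. The following is the shifting argument of \cite{C1}.

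\begin{lemma}\label{shift}
If $X\subset\R^n$ and $\#X\le k+1$, there is a $j$ such that $\rho_j(z,z')\le2q|z-z'|$ for all $z,z'\in X$ with $0<|z-z'|<1/(2q)$.
\end{lemma}

\begin{proof}
For such a pair choose $\delta=2^{-i}<1$ with $q|z-z'|<\delta\le2q|z-z'|$. Since $q$ is odd, the sets $j/q+\delta\Z$ are disjoint subsets of $(\delta/q)\Z$. In each coordinate, at most one point of $(\delta/q)\Z$ lies between $z$ and $z'$. So for all but at most $n$ values of $j$, the two points share a cube of $\cD_j$ of side $\delta$. There are fewer than $q/n$ pairs.
\end{proof}

\subsection{The Replacement Lemma}

Fix $j$ and drop it from the notation. A \emph{field} on a finite set $X$ is a family of polynomials $(P_z)_{z\in X}$. Given $t\in\R$, $S\subset X\cap E$ and $L\ge0$, we call the field \emph{$(S,L)$-admissible} if
\begin{gather*}
|P_z|_{z,1}\le L,\qquad |P_z-P_{z'}|_{z,\rho(z,z')}\le L\qquad(z,z'\in X,\ z\ne z'),\\
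|P_z(z)-tf(z)|\le L\tau(z)\qquad(z\in S).
\end{gather*}
We record two properties of fields.

\emph{Adding a point.} An $(S,L)$-admissible field extends to one more point $y$ as an $(S,CL)$-admissible field. If $\rho(y,\cdot)=\infty$ on $X$, put $P_y=0$. Otherwise put $P_y=P_z$, where $z\in X$ is $\rho$-nearest to $y$. For every other $z'\in X$ we then have $\rho(z,z')\le\rho(y,z')$, and \eqref{balls} applies.

\emph{Chains.} Suppose that $z_0\preceq z_1\preceq z_2\preceq z_3$ with $z_0\neq z_3$, and that each pair of distinct consecutive points satisfies the second inequality above. Then the pair $z_0,z_3$ satisfies it with $CL$ in place of $L$. Indeed, if $\rho(z_0,z_3)$ is finite, all four points lie in a cube of that side, and \eqref{balls} applies again.

Let $I=(a,b)$ be an open interval of the order, where $a=-\infty$ and $b=+\infty$ are allowed. For $S\subset E\cap I$, define $p_{S,I}(P_a,P_b,t)$ to be the least $L$ for which some $(S,L)$-admissible field on $S\cup\{a,b\}$ takes the values $P_a,P_b$ at the endpoints. Infinite endpoints and their polynomials are ignored. This is a finite seminorm on a space of dimension $d:=2D+1$, and it increases with $S$.

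If $\#S$ is bounded, we may replace the maximum of the conditions by a sum of squares, as in Lemma \ref{ell}, and diagonalize. In $C$ operations this gives a family $\Lambda(S,I)$ of $d$ vectors with
\begin{equation}\label{vectors}
p_{S,I}\asymp h_{\Lambda(S,I)}.
\end{equation}

\begin{lemma}[Replacement Lemma]\label{replace}
Let $I_i=(a_i,b_i)$, $1\le i\le r$, be subintervals of $I=(a,b)$ with $b_i\preceq a_{i+1}$. Let $S,T\subset E\cap I$ and $R\ge1$. Suppose that $T\setminus\bigcup_iI_i\subset S$, and that
\[
p_{T\cap I_i,I_i}\le R\,p_{S\cap I_i,I_i}\qquad(1\le i\le r).
\]
Then $p_{T,I}\le C(r)R\,p_{S,I}$.
\end{lemma}

\begin{proof}
Take an $(S,L)$-admissible field on $S\cup\{a,b\}$, and extend it to the finite endpoints of the $I_i$. Restricting it shows that $p_{S\cap I_i,I_i}(P_{a_i},P_{b_i},t)\le C(r)L$. By hypothesis there is a $(T\cap I_i,C(r)RL)$-admissible field on $(T\cap I_i)\cup\{a_i,b_i\}$ with the same values at $a_i$ and $b_i$. Use these new fields inside the intervals $I_i$, and the old field at points outside them. The resulting field is defined on a set containing $T\cup\{a,b\}$, and satisfies the conditions that involve one point.

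Let $z\prec z'$ be two of its points. If they lie in the same $I_i$, there is nothing to prove. Otherwise let $y=b_i$ if $z\in I_i$, and let $y=z$ if $z$ lies in none of the intervals. Similarly, let $y'=a_{i'}$ if $z'\in I_{i'}$, and let $y'=z'$ otherwise. Then $z\preceq y\preceq y'\preceq z'$, and each consecutive pair belongs to one admissible field. The property of chains finishes the proof.
\end{proof}

\subsection{Search trees}

\begin{lemma}\label{tree}
Fix an integer $\ell^\#$ and an open interval $I$. A set $E\subset I$ can be maintained in a binary search tree of height $C\log N$, with the update and storage bounds of Theorem \ref{main}, as follows. Each node $\nu$ has an open interval $I_\nu$, equal to $I$ at the root, and a set $S(\nu)\subset E\cap I_\nu$ with $\#S(\nu)\le C$ and
\[
p_{T,I_\nu}\le C\,p_{S(\nu),I_\nu}\qquad\text{for all }T\subset E\cap I_\nu\text{ with }\#T\le\ell^\#.
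\]
The constants may depend on $\ell^\#$.
\end{lemma}

\begin{proof}
\emph{The tree.} Each node $\nu$ holds a key $c_\nu\in I_\nu$. If $I_\nu=(a,b)$, its children $\nu^-,\nu^+$ have the intervals $(a,c_\nu)$ and $(c_\nu,b)$. Every point of $E$ is a key. A deleted point stays in the tree as an inactive key, and can be reactivated.

We balance the tree by partial rebuilding \cite{O}. If an insertion causes a child to hold more than two thirds of its parent's subtree, we rebuild the highest such parent's subtree in perfect balance. If more than half the keys are inactive, we rebuild the whole tree without them. Rebuilding destroys the old nodes and creates new ones, so $I_\nu$ is constant during the life of $\nu$. The height is at most $C\log N$.

Say that an update \emph{affects} the nodes that it creates or destroys and the nodes on the search path to the updated key. A subtree is rebuilt only after a number of updates within it that is proportional to its size. Hence $u$ updates affect at most $Cu\log N$ nodes, counted with multiplicity.

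\emph{The sets.} We define $S_\ell(\nu)$ for $0\le\ell\le\ell^\#$, starting from $S_0(\nu)=\emptyset$. All the sets of a missing child are empty. Put
\[
G_\ell(\mu):=S_{\ell-1}(\mu^-)\cup(\{c_\mu\}\cap E)\cup S_{\ell-1}(\mu^+).
\]
For each $\nu$ and $\ell\ge1$ we keep a structure from Lemma \ref{kernel}. It holds the vectors of $\Lambda(G_\ell(\mu),I_\nu)$ for all nodes $\mu$ in the subtree of $\nu$, including $\nu$ itself. It selects at most $d$ vectors. Let $S_\ell(\nu)$ be the union of the sets $G_\ell(\mu)$ from which these vectors came. By induction on $\ell$, all these sets have bounded size. By \eqref{vectors} and monotonicity in $S$,
\begin{equation}\label{dominate}
p_{G_\ell(\mu),I_\nu}\le C\,p_{S_\ell(\nu),I_\nu}\qquad\text{for all $\mu$ in the subtree of }\nu.
\end{equation}

We claim that $p_{T,I_\nu}\le C(\ell)\,p_{S_\ell(\nu),I_\nu}$ whenever $T\subset E\cap I_\nu$ and $\#T\le\ell$. This is clear if $T$ is empty. Otherwise let $\mu$ be the lowest common ancestor of the nodes whose keys lie in $T$. Either $c_\mu\in T$, or $T$ has points on both sides of $c_\mu$. So each of the two halves of $I_\mu$ contains at most $\ell-1$ points of $T$. The induction hypothesis for $\mu^\pm$ and Lemma \ref{replace} give $p_{T,I_\nu}\le C(\ell)\,p_{G_\ell(\mu),I_\nu}$. Now \eqref{dominate} proves the claim. We take $S(\nu)=S_{\ell^\#}(\nu)$.

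\emph{The cost.} A node that is not affected by an update keeps its subtree and all its sets. After changing the tree, we treat $\ell=1,\dots,\ell^\#$ in turn. For each affected $\mu$ we remove its old vectors from the surviving structures that hold them. If $\mu$ exists after the update, we recompute $G_\ell(\mu)$ and insert its new vectors at $\mu$ and its ancestors. Then we recompute $S_\ell$ at the affected nodes.

Each affected node causes $C\log N$ operations on structures from Lemma \ref{kernel}, each of amortized cost $C\log N$. The total is $Cu\log^3N$. Each node has entries in $C\log N$ structures, and keeps pointers to them, so the storage is $CN\log N$.
\end{proof}

\subsection{Proof of Proposition \ref{active}}

For each of the $q$ orders we keep the tree of Lemma \ref{tree}, with $I=(-\infty,+\infty)$ and $\ell^\#=k$. Let $x\in\R^n$ be given. Fix an order $j$, and put $I^-=(-\infty,x)$.

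The search for $x$ splits $E\cap I^-$ into $C\log N$ active keys and $C\log N$ sets $E\cap I_\nu$, where the $I_\nu$ are consecutive subintervals of $I^-$. Let $X$ be the union of these keys and the corresponding sets $S(\nu)$. Then $\#X\le C\log N$.

Suppose that $T\subset E\cap I^-$ and $\#T\le k$. At most $k$ of the intervals $I_\nu$ meet $T$. Replacing $T\cap I_\nu$ by $S(\nu)$ in each of these gives a set $T'\subset X$ of size at most a constant $k'$. Lemmas \ref{replace} and \ref{tree} give $p_{T,I^-}\le Cp_{T',I^-}$.

In separate memory, build the tree of Lemma \ref{tree} for the set $X$, with root interval $I^-$ and $\ell^\#=k'$. This takes $C\log N(\log\log N)^3$ operations. Let $S_j^-$ be the set at its root, or $\emptyset$ if $X$ is empty. Then
\begin{equation}\label{left}
p_{T,I^-}\le C\,p_{S_j^-,I^-}\qquad(T\subset E\cap I^-,\ \#T\le k).
\end{equation}
Define $S_j^+$ in the same way for $I^+=(x,+\infty)$. We return
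\[
S_x:=(\{x\}\cap E)\cup\bigcup_{0\le j<q}(S_j^-\cup S_j^+).
\]

To see that $S_x$ is active, suppose that $\|P,t\|_{S_x,x}\le L$, and let $F$ be a function attesting to this. Let $T\subset E$ with $\#T\le k$, and choose $j$ for $T\cup\{x\}$ by Lemma \ref{shift}. By \eqref{taylor}, the jets of $F$ form an $(S_j^-,CL)$-admissible field on $S_j^-\cup\{x\}$. By \eqref{left} there is a $(T\cap I^-,CL)$-admissible field on $(T\cap I^-)\cup\{x\}$ with $P_x=P$. The same holds for $I^+$.

Chains through $x$ show that the union of these two fields is $(T,CL)$-admissible. The condition at $x$, if $x\in T$, holds because then $x\in S_x$. We claim that
\[
|P_z-P_{z'}|_{z,|z-z'|}\le CL\qquad(z,z'\in T\cup\{x\},\ z\ne z').
\]
If $|z-z'|<1/(2q)$, this follows from the choice of $j$ and \eqref{balls}. Otherwise it follows from \eqref{balls} and the bounds on $|P_z|_{z,1}$ and $|P_{z'}|_{z',1}$. Whitney's theorem now gives $\|P,t\|_{T,x}\le CL$, and Theorem \ref{fp} gives $\|P,t\|_{E,x}\le CL$. \qed

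\section{Transversality}

From now on the data and the rule $y\mapsto S_y$ are fixed. A \emph{call at $y$} means applying the rule and then Lemma \ref{ell}, to obtain $\cE_y$ and $P_y^\circ$.

A subspace $V\subset\cP$ is \emph{dilation-and-translation-invariant} (DTI) if it is preserved by all substitutions $P(z)\mapsto P(x+\delta z)$ with $x\in\R^n$ and $\delta>0$. The image of a set $\Omega$ in $\cP/V$ is written $\Omega/V$. We quote three facts from \cite{CFIK}. They are Lemmas 3.13, 3.2 and 3.4 of the 2018 preprint.

\begin{theorem}\label{cfik}
Let $\Omega\subset\cP$ be closed, symmetric and convex. Let $x\in\R^n$ and $\delta>0$, and write $\cB=\cB_{x,\delta}$.
\begin{enumerate}[(a)]
\item Suppose that $(\Omega\cap\cB_{x,r})\odot_x\cB_{x,r}\subset C_0r^m\Omega$ for all $r>0$. Then there is a DTI subspace $V$ such that, with $R=R(C_0,m,n)\ge 1$,
\begin{equation}\label{theirs}
\cB/V\subset R(\Omega\cap\cB)/V,\qquad\Omega\cap V\subset R\cB.
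\end{equation}
\item The inclusions \eqref{theirs} imply $(\Omega+\cB)\cap V\subset(R+3R^2)\cB$.
\item They remain true with $4R$ in place of $R$ if $V$ is moved by an isometry of $|\cdot|_{x,\delta}$ whose distance from the identity is at most $1/(16R^2)$.
\end{enumerate}
\end{theorem}

\begin{definition}
We say that $V$ is \emph{$R$-transverse at $(x,\delta)$} if
\begin{equation}\label{trans}
\cB_{x,\delta}\subset R\,\sigma(x)+V,\qquad(\sigma(x)+\cB_{x,\delta})\cap V\subset R\,\cB_{x,\delta}.
\end{equation}
\end{definition}

\begin{lemma}\label{net}
There is a finite family $\cV$ of DTI subspaces, depending only on $m$ and $n$ and containing $\{0\}$, such that at every $(x,\delta)$ some $V\in\cV$ is $C$-transverse.
\end{lemma}

\begin{proof}
The map $P(z)\mapsto\delta^{-m}P(x+\delta z)$ is an isometry from $|\cdot|_{x,\delta}$ to $|\cdot|_{0,1}$, and it fixes every DTI subspace. The DTI subspaces form a closed, hence compact, subset of the Grassmannian of $\cP$. Let $\cV$ be a sufficiently fine finite net in this set. Now apply Lemma \ref{wc} and Theorem \ref{cfik}.
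\end{proof}

\section{Complexity}

We measure volumes in $\cP$, its subspaces and its quotients by means of the norm $|\cdot|_{0,1}$. A space of dimension zero has volume $1$. A DTI subspace $V$ is the direct sum of its parts $V_i$ that are homogeneous of degree $i$. Define its \emph{weight}
\[
w(V):=\sum_{i=0}^{m-1}(m-i)\dim V_i.
\]
This is an integer between $0$ and $mD$, and it vanishes only for $V=\{0\}$. Translations act on $V$ with determinant $1$, so
\begin{equation}\label{ballvol}
\vol(\cB_{x,\delta}\cap V)\asymp\delta^{w(V)}.
\end{equation}
For $V\in\cV$ put
\[
a_V(x):=\vol(\cE_x/V),\qquad\Phi(x,\delta):=\max_{V\in\cV}a_V(x)\,\delta^{w(V)}.
\]
One call at $x$ yields all the numbers $a_V(x)$, and $a_V(x)\asymp\vol(\sigma(x)/V)$.

\begin{definition}
We say that $V\in\cV$ is \emph{$R$-dominant at $(x,\delta)$} if $\Phi(x,\delta)\le R\,a_V(x)\delta^{w(V)}$. The \emph{label} at $(x,\delta)$ is the first $1$-dominant subspace in a fixed list of $\cV$. Its weight is the \emph{complexity} $\cC(x,\delta)$.
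\end{definition}

Thus $\log\Phi(x,\cdot)$ is a convex polygonal function of $\log\delta$, and the complexity is its slope.

\begin{lemma}\label{dom}
We have $\Phi(x,\delta)\asymp\vol(\sigma(x)+\cB_{x,\delta})$. If $V$ is $R$-dominant at $(x,\delta)$, then it is $C(R)$-transverse there.
\end{lemma}

\begin{proof}
We use two facts about symmetric convex bodies in bounded dimension. First, $\vol K\asymp\vol(K\cap V)\vol(K/V)$; see \cite{RS}. Second, if $K'\subset K$ and $\vol K\le R\vol K'$, then $K\subset CRK'$. To see the latter, make $K'$ comparable to a ball by John's theorem, and consider the cone spanned by that ball and a point of $K$.

Let $K=\sigma(x)+\cB_{x,\delta}$ and $V\in\cV$ with $a_V(x)>0$. By \eqref{ballvol},
\begin{equation}\label{ratio}
\frac{\vol K}{a_V(x)\delta^{w(V)}}\asymp\frac{\vol(K/V)}{\vol(\sigma(x)/V)}\cdot\frac{\vol(K\cap V)}{\vol(\cB_{x,\delta}\cap V)}.
\end{equation}
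Both factors on the right are at least $1$, so $\Phi(x,\delta)\le C\vol K$. For the subspace given by Lemma \ref{net}, the inclusions \eqref{trans} show that $a_V(x)>0$ and that both factors are bounded. Hence $\vol K\le C\Phi(x,\delta)$.

If $V$ is $R$-dominant, it follows that $a_V(x)>0$ and that both factors in \eqref{ratio} are at most $CR$. The second fact above then gives \eqref{trans}.
\end{proof}

\begin{lemma}[Stability]\label{stab}
Suppose that $V$ is $R$-dominant at $(x,\delta)$ and that $|x-y|\le c(R)\delta$, where $c(R)\in(0,1]$ is small enough. Then $a_V(y)\asymp a_V(x)$, and $V$ is $CR$-dominant at $(y,\delta)$.
\end{lemma}

\begin{proof}
By \eqref{lip} and \eqref{balls}, each of $\sigma(x),\sigma(y)$ lies in the sum of the other and $Cc(R)\cB_{x,\delta}$. By Lemma \ref{dom} we can choose $c(R)$ so that $Cc(R)\cB_{x,\delta}/V\subset\frac12\sigma(x)/V$. Comparing support functions gives
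\[
\tfrac12\sigma(x)/V\subset\sigma(y)/V\subset\tfrac32\sigma(x)/V.
\]
Hence $a_V(y)\asymp a_V(x)$. Also, each of $\sigma(x)+\cB_{x,\delta}$ and $\sigma(y)+\cB_{y,\delta}$ lies in a bounded multiple of the other. So $\Phi(y,\delta)\asymp\Phi(x,\delta)$ by Lemma \ref{dom}.
\end{proof}

Let $c_1:=c(1)$. Fix $(x_0,\delta)$, let $V$ be its label, and put $U:=\{x:|x-x_0|\le c_1\delta\}$. By Lemma \ref{stab}, there is a constant $C_1\ge1$ such that
\begin{equation}\label{top}
V\text{ is }C_1\text{-dominant at }(x,\delta)\text{ for all }x\in U.
\end{equation}
In particular $a_V>0$ on $U$. If $V\ne\{0\}$, define the \emph{stopping scale}
\begin{equation}\label{stop}
s(x):=\max_{W\in\cV,\ w(W)<w(V)}\Big(\frac{a_W(x)}{a_V(x)}\Big)^{1/(w(V)-w(W))}\qquad(x\in U).
\end{equation}
This is the scale below which a subspace of smaller weight overtakes $V$.

\begin{lemma}\label{stoplem}
Suppose that $V\neq\{0\}$. For $x,y\in U$ the following hold.
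\begin{enumerate}[(a)]
\item $s(x)\le C_1\delta$, and $s(x)>0$ if $x\notin E$.
\item If $r>0$ and $s(x)\le r\le3C_1\delta$, then $V$ is $C$-dominant at $(x,r)$.
\item If $0<r\le c_2s(x)$, then $\cC(x,r)<w(V)$.
\item $s(x)\le C(s(y)+|x-y|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The upper bound follows from \eqref{top}. If $x\notin E$, then $a_{\{0\}}(x)>0$.

(b) Consider the ratio $a_W(x)r^{w(W)}/(a_V(x)r^{w(V)})$. If $w(W)<w(V)$, it is at most $1$ because $r\ge s(x)$. If $w(W)\ge w(V)$, then by \eqref{top} it is at most $C_1(r/\delta)^{w(W)-w(V)}\le C$.

For (c) and (d) we may assume $s:=s(x)>0$. Let $W$ attain the maximum in \eqref{stop}. Then $a_W(x)s^{w(W)}=a_V(x)s^{w(V)}$. By (b), both $V$ and $W$ are $C$-dominant at $(x,s)$.

(c) If $r\le s$ and $w(W')\ge w(V)$, then $w(W')\ge w(W)+1$, and so
\[
a_{W'}(x)r^{w(W')}\le\Phi(x,s)(r/s)^{w(W')}\le C(r/s)\,a_W(x)r^{w(W)}.
\]
When $r/s$ is small enough, $W'$ cannot be the label at $(x,r)$.

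(d) If $|x-y|\le cs$, Lemma \ref{stab} gives $a_V(y)\asymp a_V(x)$ and $a_W(y)\asymp a_W(x)$, whence $s(y)\ge cs$. Otherwise $s\le C|x-y|$.
\end{proof}

\section{The Local Main Lemma}

In the rest of the paper, dyadic cubes are closed and untranslated. A cube $Q$ has center $x_Q$ and side $\delta_Q$, and we write $Q^*:=\{x:|x-x_Q|<\delta_Q\}$. Fix a piecewise polynomial $C^m$ bump function, and by translating and rescaling it obtain functions $\psi_Q\ge0$ that equal $1$ on $Q$ and have compact support in $Q^*$. Put $C_*:=2/c_1$.

\begin{lemma}[Local Main Lemma for $K$]\label{lml}
For each integer $K\ge-1$ there is a constant $A_K\geq 1$ with the following property. To each dyadic cube $Q_0$ with $\cC(x_{Q_0},C_*\delta_{Q_0})\le K$ and each $P_0\in\cP$ one can assign a function $F=F[Q_0,P_0]$ on $Q_0^*$, whose jet at any point can be computed with $A_K$ calls and $A_K$ further operations. If $L\ge M$ and
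\begin{equation}\label{hyp}
P_0-J_{x_{Q_0}}F_*\in L\big(\sigma(x_{Q_0})+\cB_{x_{Q_0},\delta_{Q_0}}\big),
\end{equation}
then $F$ is $C^{m-1}$ on $Q_0^*$ and $C^m$ on $Q_0^*\setminus E$, and
\begin{align}
|\partial^\alpha(F-P_0)|&\le A_KL\,\delta_{Q_0}^{m-|\alpha|}&&\text{on }Q_0^*\setminus E,\quad|\alpha|\le m,\label{c1}\\
|F-f|&\le A_KL\,\tau&&\text{on }Q_0^*\cap E.\label{c2}
\end{align}
\end{lemma}

We first deduce the theorems of the introduction. The lemma is proved in Section \ref{ind}.

\subsection{Proof of Theorems \ref{local} and \ref{main}}

Apply Lemma \ref{lml} with $K=mD$ and $P_0=0$ to every dyadic cube of side $1$. By \eqref{taylor}, condition \eqref{hyp} holds with $L=CM$. Summing over these cubes, put
\[
F:=\sum_Q\psi_QF[Q,0]\Big/\sum_Q\psi_Q.
\]
This function is $C^{m-1}$, and off the finite set $E$ its derivatives of order at most $m$ are bounded by $CM$. Hence $F\in C^{m-1,1}(\R^n)$ and $\|F\|\le CM$. Its value at $z\in E$ is a convex combination of values that satisfy \eqref{c2}. Only boundedly many cubes contribute to $J_xF$. This proves Theorem \ref{local}.

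For Theorem \ref{main} we use the structure of Proposition \ref{active}. It is deterministic and is not changed by queries, so between two updates it defines a single rule $y\mapsto S_y$. Theorem \ref{local} then gives the function $F$ and query (a). Query (b) is answered by applying Lemma \ref{ell} to the active set at the origin. \qed

\subsection{Proof of Theorem \ref{outliers}}

(a) The selection argument is that of \cite{F3}. Insert all the points, and put $E_1=E$. At stage $i$, query (b) gives $S_i\subset E_i$ with $\#S_i\le C$ and $\|f\|_{E_i}\le C\|f\|_{S_i}$. Append the points of $S_i$ to the enumeration, and delete them to obtain $E_{i+1}$. If $S_i$ is empty, then $\|f\|_{E_i}=0$. In that case we append the remaining points in any order and stop, regarding all later $S_i$ as empty. There are at most $2N$ updates and $N+1$ queries.

The sets $S_i$ are disjoint. Given $Z$, we therefore have $S_i\cap Z=\emptyset$ for some $i\le\#Z+1$. Then $\|f\|_{E_i}\le C\|f\|_{E\setminus Z}$, and $E\setminus E_i$ is an initial segment of the enumeration with at most $C\#Z$ points.

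(b) We keep a collection of disjoint sets $S\subset E$, each with $\#S\le C$ and $\|f\|_S>M_0$. Their union $Z_0$ is stored in a balanced search tree, and $E\setminus Z_0$ is stored in the structure of Theorem \ref{main}. New points go into the latter. If a point of one of the sets $S$ is deleted, we dissolve $S$ and reinsert its other points. After each update we ask query (b) repeatedly. As long as $M'>M_0$, we move the returned set into the collection.

When this stops, $\|f\|_{E\setminus Z_0}\le CM_0$. Any $Z$ with $\|f\|_{E\setminus Z}\le M_0$ meets every set of the collection, so $\#Z_0\le C\#Z$. After $u$ updates, at most $u$ sets have been dissolved and at most $u$ are present. Hence we have made at most $Cu$ updates and queries. \qed

\section{The Main Induction Argument}\label{ind}

\subsection{Setup}

The Local Main Lemma is vacuous for $K=-1$, and we take $A_{-1}=1$. Let $K\ge0$, and assume the lemma for $K-1$. Fix $Q_0$ and $P_0$, and write
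\[
x_0=x_{Q_0},\qquad\delta_0=\delta_{Q_0},\qquad\delta=C_*\delta_0.
\]
Let $V$ be the label at $(x_0,\delta)$, so that $w(V)\le K$. The set $U$ in \eqref{top} is now $\{x:|x-x_0|\le2\delta_0\}$. The construction below does not involve $L$. In the estimates we assume \eqref{hyp}.

For $x\in U$, let $P_x$ be the element of $P_0+V$ for which $P_x-P_x^\circ$ lies in the smallest multiple of $\cE_x$. It exists because $a_V(x)>0$, and it is unique because $\cE_x$ is an ellipsoid. It is found by least squares after one call at $x$.

\begin{lemma}\label{jets}
For $x\in U$,
\begin{equation}\label{j1}
P_x-J_xF_*\in CL\,\sigma(x),\qquad P_x-P_0\in CL\,\cB_{x,\delta_0}.
\end{equation}
If $V\ne\{0\}$, then for distinct $x,y\in U$,
\begin{equation}\label{j2}
P_x-P_y\in CL\,\cB_{x,r},\qquad r:=s(x)+|x-y|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hyp}, \eqref{balls}, \eqref{taylor} and \eqref{lip},
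\[
P_0-J_xF_*\in CL(\sigma(x)+\cB_{x,\delta}).
\]
By \eqref{top} and Lemma \ref{dom}, $V$ is $C$-transverse at $(x,\delta)$. The first inclusion in \eqref{trans} gives some $P\in P_0+V$ with $P-J_xF_*\in CL\sigma(x)$. By Lemma \ref{ell}, $P-P_x^\circ\in CL\cE_x$. The same is then true of $P_x-P_x^\circ$, and the first part of \eqref{j1} follows. Consequently $P_x-P_0$ lies in $V\cap CL(\sigma(x)+\cB_{x,\delta})$. The second inclusion in \eqref{trans} gives the rest of \eqref{j1}.

For \eqref{j2}, note that $P_x-P_y\in V$, and write
\[
P_x-P_y=(P_x-J_xF_*)+(J_xF_*-J_yF_*)+(J_yF_*-P_y).
\]
By \eqref{j1}, \eqref{taylor} and \eqref{lip}, this lies in $CL(\sigma(x)+\cB_{x,r})$. Since $s(x)\le r\le3C_1\delta$, Lemmas \ref{stoplem}(b) and \ref{dom} show that $V$ is $C$-transverse at $(x,r)$. This gives \eqref{j2}.
\end{proof}

If $V=\{0\}$, we set $F[Q_0,P_0]:=P_0$. Then \eqref{c1} is trivial. Since $P_z=P_0$ for all $z\in U$, \eqref{j1} gives $|P_0(z)-F_*(z)|\le CL\tau(z)$ for $z\in Q_0^*\cap E$, and \eqref{c2} follows. From now on we assume $V\ne\{0\}$.

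\subsection{The Main Decomposition Lemma}

\begin{lemma}\label{mdl}
There is a family $\cW$ of dyadic cubes, with centers in $U$, that has the following properties.
\begin{enumerate}[(a)]
\item Every $x\in Q_0^*$ with $s(x)>0$ lies in some $Q\in\cW$.
\item If $Q\in\cW$ and $x\in Q^*\cap U$, then $\delta_Q\asymp s(x)$.
\item $\cC(x_Q,C_*\delta_Q)\le K-1$ for all $Q\in\cW$.
\item Given $x\in Q_0^*$, there are at most $C$ cubes $Q\in\cW$ with $x\in Q^*$. They can be listed with $C$ calls and $C$ further operations.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{stoplem}(d), there is a constant $C_2\ge1$ such that for $x,y\in U$,
\begin{equation}\label{slow}
|x-y|\le s(x)/C_2\quad\Longrightarrow\quad s(x)/C_2\le s(y)\le C_2s(x).
\end{equation}
Put $\eta:=\min\{c_2/C_*,\ 1/(C_1C_*),\ 1/(2C_2^2)\}$ and
\[
\cW:=\{Q\text{ dyadic}:\ x_Q\in U,\ \ \eta^2s(x_Q)\le\delta_Q\le\eta s(x_Q)\}.
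\]

For (a), choose a dyadic cube $Q\ni x$ with $\eta s(x)/(2C_2)<\delta_Q\le\eta s(x)/C_2$. Then $\delta_Q\le\delta_0$ by Lemma \ref{stoplem}(a), so $x_Q\in U$. Applying \eqref{slow} to $x$ and $x_Q$ shows that $Q\in\cW$.

For (b), apply \eqref{slow} to $x_Q$ and $x$. Property (c) follows from Lemma \ref{stoplem}(c), because $C_*\delta_Q\le c_2s(x_Q)$.

For (d), one call at $x$ gives $s(x)$. By (b) there are only boundedly many candidates for $Q$, and none if $s(x)=0$. Each candidate is tested by a call at its center.
\end{proof}

\subsection{Putting it all together}

Let $Y:=\{x\in Q_0^*:s(x)=0\}$. By Lemma \ref{stoplem}(a), $Y$ is a subset of the finite set $E$. On $Q_0^*\setminus Y$ define
\[
\theta_Q:=\psi_Q\Big/\sum_{Q'\in\cW}\psi_{Q'}\qquad(Q\in\cW).
\]
By Lemma \ref{mdl} and \eqref{slow}, the sum is locally finite and at least $1$. Moreover $|\partial^\alpha\theta_Q(x)|\le Cs(x)^{-|\alpha|}$ for $|\alpha|\le m$.

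By Lemma \ref{mdl}(c), the induction hypothesis provides functions $F_Q:=F[Q,P_{x_Q}]$ for $Q\in\cW$. By \eqref{j1}, they satisfy \eqref{c1} and \eqref{c2} on $Q^*$ with the constant $CA_{K-1}L$. Define
\[
F:=\sum_{Q\in\cW}\theta_QF_Q\quad\text{on }Q_0^*\setminus Y,\qquad F(z):=P_z(z)\quad\text{for }z\in Y.
\]
Then $F$ is $C^{m-1}$ off $Y$ and $C^m$ off $E$.

Fix $x\in Q_0^*\setminus E$. Near $x$ we have
\[
F-P_x=\sum_Q\theta_Q\big[(F_Q-P_{x_Q})+(P_{x_Q}-P_x)\big].
\]
There are boundedly many nonzero terms, and each has $|x-x_Q|<\delta_Q\asymp s(x)$. We estimate the first difference by the induction hypothesis and the second by \eqref{j2}. The Leibniz rule gives
\begin{equation}\label{final}
|\partial^\alpha(F-P_x)(x)|\le CA_{K-1}L\,s(x)^{m-|\alpha|}\qquad(|\alpha|\le m).
\end{equation}
Since $s(x)\le C\delta_0$, this estimate and \eqref{j1} imply \eqref{c1}.

Next let $z\in Y$. By Lemma \ref{stoplem}(d), $s(x)\le C|x-z|$. Hence \eqref{final} and \eqref{j2} give
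\[
|\partial^\alpha(F-P_z)(x)|\le CA_{K-1}L\,|x-z|^{m-|\alpha|}\qquad(x\in Q_0^*\setminus E,\ |\alpha|\le m).
\]
Therefore $F$ is $C^{m-1}$ near $z$, with $J_zF=P_z$.

We turn to \eqref{c2}. At $z\in Y$ it follows from \eqref{j1}, which gives $|P_z(z)-F_*(z)|\le CL\tau(z)$. At any other point $z\in Q_0^*\cap E$, the value $F(z)$ is a convex combination of values $F_Q(z)$ that satisfy $|F_Q(z)-f(z)|\le CA_{K-1}L\tau(z)$.

Finally, we compute $J_xF$. A call at $x_0$ gives $V$. If $V=\{0\}$ we return $P_0$. Otherwise a call at $x$ gives $s(x)$ and $P_x$, and if $s(x)=0$ we return $P_x$. In the remaining case we list the cubes $Q\in\cW$ with $x\in Q^*$, compute their polynomials $P_{x_Q}$, and obtain the jets $J_xF_Q$ recursively. We then return $\sum_QJ_x\theta_Q\odot_xJ_xF_Q$. This takes at most $CA_{K-1}$ calls and operations.

All the conclusions hold with $A_K=CA_{K-1}$. This proves the Local Main Lemma, and with it Theorems \ref{main}, \ref{outliers} and \ref{local}. \qed

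\begin{thebibliography}{99}

\bibitem{BS} Yu. Brudnyi and P. Shvartsman, \emph{Generalizations of Whitney's extension theorem}, Internat. Math. Res. Notices (1994), no. 3, 129--139.

\bibitem{CFI} J. Carruth, A. Frei-Pearson, and A. Israel, \emph{The norm of linear extension operators for $C^{m-1,1}(\R^n)$}, Adv. Math. \textbf{410} (2022).

\bibitem{CFIK} J. Carruth, A. Frei-Pearson, A. Israel, and B. Klartag, \emph{A coordinate-free proof of the finiteness principle for Whitney's extension problem}, Rev. Mat. Iberoam. \textbf{36} (2020), 1917--1956; arXiv preprint, 2018.

\bibitem{C1} T. M. Chan, \emph{Approximate nearest neighbor queries revisited}, Discrete Comput. Geom. \textbf{20} (1998), 359--373.

\bibitem{C2} T. M. Chan, \emph{Dynamic coresets}, Discrete Comput. Geom. \textbf{42} (2009), 469--488.

\bibitem{CHJ} T. M. Chan, S. Har-Peled, and M. Jones, \emph{On locality-sensitive orderings and their applications}, SIAM J. Comput. \textbf{49} (2020), 583--600.

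\bibitem{F1} C. Fefferman, \emph{A sharp form of Whitney's extension theorem}, Ann. of Math. \textbf{161} (2005), 509--577.

\bibitem{F2} C. Fefferman, \emph{A generalized sharp Whitney theorem for jets}, Rev. Mat. Iberoam. \textbf{21} (2005), 577--688.

\bibitem{F3} C. Fefferman, \emph{Fitting a $C^m$-smooth function to data, III}, Ann. of Math. \textbf{170} (2009), 427--441.

\bibitem{F4} C. Fefferman, \emph{Whitney's extension problems and interpolation of data}, Bull. Amer. Math. Soc. \textbf{46} (2009), 207--220.

\bibitem{FG} C. Fefferman and B. Guill\'en Pegueroles, \emph{Efficient algorithms for approximate smooth selection}, J. Geom. Anal. \textbf{31} (2021).

\bibitem{FI} C. Fefferman and A. Israel, \emph{Fitting smooth functions to data}, CBMS Regional Conference Series in Mathematics, vol. 135, Amer. Math. Soc., 2020.

\bibitem{FIL} C. Fefferman, A. Israel, and G. K. Luli, \emph{Fitting a Sobolev function to data I}, Rev. Mat. Iberoam. \textbf{32} (2016), 275--376.

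\bibitem{FK1} C. Fefferman and B. Klartag, \emph{Fitting a $C^m$-smooth function to data I}, Ann. of Math. \textbf{169} (2009), 315--346.

\bibitem{FK2} C. Fefferman and B. Klartag, \emph{Fitting a $C^m$-smooth function to data II}, Rev. Mat. Iberoam. \textbf{25} (2009), 49--273.

\bibitem{HP} S. Har-Peled, \emph{Geometric approximation algorithms}, Amer. Math. Soc., 2011.

\bibitem{JL} F. Jiang and G. K. Luli, \emph{Algorithms for nonnegative $C^2(\R^2)$ interpolation}, Adv. Math. \textbf{385} (2021).

\bibitem{KZ} A. Kratsios and P. Zimmermann, \emph{A computationally-efficient closed-form $C^{s,1}$-extension formula}, arXiv:2610.12239.

\bibitem{M} J. Matou\v{s}ek, \emph{Approximations and optimal geometric divide-and-conquer}, J. Comput. System Sci. \textbf{50} (1995), 203--208.

\bibitem{O} M. H. Overmars, \emph{The design of dynamic data structures}, Lecture Notes in Computer Science, vol. 156, Springer, 1983.

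\bibitem{RS} C. A. Rogers and G. C. Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. \textbf{33} (1958), 270--281.

\bibitem{S} P. Shvartsman, \emph{Traces of functions of Zygmund class}, Siberian Math. J. \textbf{28} (1987), 853--863.

\bibitem{W} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
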